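\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\frm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ord}{ord}

\title{Discriminant integrals and unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kivinen, Oblomkov and Wyss
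which expresses the classes of the principal Hilbert schemes of a plane curve
singularity as discriminant integrals on symmetric powers. By unique
factorization in $k[[x,y]]$, every arc in the domain of integration is cut
out by one equation. The coefficients of such an equation are \'etale
coordinates on the Hilbert scheme, and the discriminant enters through the
Vandermonde determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$, and let
$f\in k[x,y]$ be a reduced nonconstant polynomial with $f(0)=0$. The curve
$C=\{f=0\}$ is the special fiber of
\[ \CX_f=\Spec\big(k[[t]][x,y]/(f-t)\big). \]
Write $\Sym_n\CX_f^0$ for the space of arcs on the relative symmetric power
$\Sym_n\CX_f$ which reduce to the cycle $n[0]$. Write $\Hilb^1_n(f)_0$ for
the variety of principal ideals of colength $n$ in $k[[x,y]]/(f)$. The first
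main theorem of Kivinen, Oblomkov and Wyss \cite[Theorem 1.1]{KOW} relates
the two by a motivic integral with values in
$\calc_k=K_0(Var_k)[\BL^{-1},(1-\BL^i)^{-1}:i\geq 1]$.

\begin{theorem}[\ref{volume}]\label{involume}
Let $n\geq1$. The space $\Sym_n\CX_f^0$ carries a nowhere vanishing definable
volume form $|\omega_n^{gel}|$, the Gelfand form, and
\[ \int_{\Sym_n\CX_f^0}|\omega_n^{gel}|=\BL^{-n}[\Hilb_n^1(f)_0]\in\calc_k. \]
\end{theorem}

This is a discriminant integral because of the following identity
\cite[Proposition 4.5]{KOW}, in which $\Delta_f\subset\Sym_n\CX_f$ is the
discriminant and $\omega_{orb}$ is the orbifold form.

\begin{theorem}[\ref{disc}]\label{indisc}
On $\Sym_n\CX_f^0$, outside the measure zero set of arcs contained in
$\Delta_f$,
\[ |\omega_n^{gel}|=\BL^{-\ord_{\Delta_f}/2}\,|\omega_{orb}|^{1/2}. \]
\end{theorem}

The proofs in \cite{KOW} take place in the Hilbert scheme of the plane. The
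Auslander--Buchsbaum and Hilbert--Burch theorems show that arcs specialize to
principal ideals. The relative Hilbert scheme of $\CX_f$ is presented as the
zero scheme of a section of a vector bundle on the smooth space
$\Hilb_n(\BA^2)$, and the Gelfand form is obtained from the symplectic volume
form of that space. The comparison with $\Delta_f$ then uses crepancy of the
Hilbert--Chow morphism and Haiman's theorem \cite{Ha01} that the ideal of the
big diagonal in $(\BA^2)^n$ is generated by alternating polynomials.

The purpose of this note is to prove both theorems without any of these
results. Three observations replace them.
\begin{enumerate}
\item The completed local ring of $\CX_f$ at the origin is the factorial ring
$k[[x,y]]$. An arc in $\Sym_n\CX_f^0$ is a curve germ in this formal plane,
so it has one equation.
\item If $e_1=1,e_2,\dots,e_n$ is a monomial basis of $k[[x,y]]/(f,g)$, then
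every deformation of the divisor $g=0$ has a unique equation
$g=\sum a_je_j$. Hence the $a_j$ are \'etale coordinates on the Hilbert
scheme. Together with (1), this gives Theorem \ref{involume}.
\item Such a divisor passes through the origin only if $t=a_1=0$, which is a
condition of codimension two. So Theorem \ref{indisc} can be checked on a
smooth curve, where it follows from the Vandermonde determinant.
\end{enumerate}

The plan of computing the integral on the smooth locus of the relative
Hilbert scheme is due to \cite{KOW}, and so is the use here of the
determinants $\Delta_e$ below, which come from \cite{Ha98}. The ideas behind
(1)--(3) are classical in other settings. Factoriality of a regular model
underlies Raynaud's construction of N\'eron models of Jacobians
\cite[\S9.5]{BLR}, observation (2) makes explicit the familiar smoothness of
the scheme of Cartier divisors on a curve, and Beauville \cite{Be83} extends
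forms on Hilbert schemes across codimension two. For families of nodal
curves, Ran \cite{Ran} showed that the discriminant pulls back to a Cartier
divisor on the Hilbert scheme. A different comparison of motivic measures on
equations and on parametrizations of plane curve germs is due to Gorsky
\cite{Go07}.

Section \ref{back} fixes notation. Theorem \ref{involume} is proved in
Section \ref{arcs}. In Section \ref{orb} we prove Theorem \ref{indisc} and
check that our form is the one constructed in \cite{KOW}. Section \ref{ex}
contains two examples. The other main result of \cite{KOW}, a plethystic
formula for the integral of $|\omega_{orb}|^{1/2}$, is neither used nor
reproved here. The example of the cusp shows that its statement needs a
correction, see Remark \ref{pleth}.

\section{Background}\label{back}

Throughout, $R=k[[t]]$, and $K$ is an algebraically closed field containing
$k$. Products and differentials of $R$-schemes are taken relative to $R$.

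\subsection{Hilbert schemes and symmetric powers}

Let $H=\Hilb_n(\CX_f)$ be the relative Hilbert scheme. It is quasi-projective
over $R$, and $P=\Hilb_n^1(f)_0$ is a locally closed subvariety of its
special fiber. The functions on the universal subscheme form a locally free
$\CO_H$-algebra $\CT$ of rank $n$. For a list $e=(e_1,\dots,e_n)$ of
monomials in $x,y$, let $U_e\subset H$ be the open set on which $e$ is a
basis of $\CT$. These sets cover $H$.

Let $\CY\subset\CX_f$ be the smooth locus over $R$. Since $f$ has finitely
many critical values, $\CY$ is the complement of the singular points of $C$.
Thus the open subscheme $H'=\Hilb_n(\CY)$ contains the generic fiber of $H$.
As for any smooth quasi-projective relative curve, $H'$ is smooth of relative
dimension $n$, and
\[ \pi\colon\CY^n\to H',\qquad (p_1,\dots,p_n)\mapsto p_1+\dots+p_n \]
identifies $H'$ with $\CY^n/S_n$ \cite[\S9.3]{BLR}. In particular $H$ and
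$\Sym_n\CX_f$ have the same generic fiber.

\subsection{Motivic integration}

Integrals are those of Cluckers and Loeser \cite{CL08}, with algebraically
closed residue fields as in \cite{KOW}. Our domain of integration is the
definable subassignment
\[ \Sym_n\CX_f^0\colon\quad
K\mapsto\{\gamma\in\Sym_n\CX_f(K[[t]])\mid\gamma\bmod t=n[0]\} \]
of the generic fiber of $\Sym_n\CX_f$.

Only one integral has to be known. Let $U$ be a smooth separated $R$-scheme
of finite type and relative dimension $n$. Two local generators of
$\Omega^n_{U/R}$ differ by a unit, so their absolute values glue to a nowhere
vanishing definable volume form $|\omega_U|$ on $K\mapsto U(K[[t]])$. For a
locally closed subvariety $Q\subset U_k$ one has
\begin{equation}\label{weil}
\int_{\{\gamma\,\mid\,\gamma\bmod t\,\in\,Q\}}|\omega_U|=\BL^{-n}[Q].
\end{equation}
Indeed, by additivity we may assume that there is an \'etale map
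$a\colon U\to\BA^n_R$. By Hensel's lemma, $a$ maps the arcs reducing to a
given point of $Q$ bijectively onto a coset of $(tK[[t]])^n$, whose volume is
$\BL^{-n}$. Now \eqref{weil} follows from the change of variables and Fubini
theorems of \cite{CL08}.

\section{Arcs and coordinates on Hilbert schemes}\label{arcs}

Arcs on $H$ and on $\Sym_n\CX_f$ are determined by their generic points. We
may therefore regard both as effective divisors of degree $n$ on the smooth
curve $\CX_f\otimes_RK((t))$.

\begin{lemma}\label{ufd}
The set $\Sym_n\CX_f^0(K)$ consists of the arcs in $H(K[[t]])$ whose
reduction lies in $P$.
\end{lemma}

\begin{proof}
A divisor $D$ belongs to $\Sym_n\CX_f^0(K)$ if and only if the coordinates of
its geometric points have positive valuation. Equivalently, the
characteristic polynomials of $x$ and $y$ on $\CO(D)$ lie in $K[[t]][T]$ and
are congruent to $T^n$ modulo $t$. This holds for an arc on $H$ with
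reduction in $P$, since $x$ and $y$ are nilpotent on a subscheme supported at
the origin.

Conversely, suppose that $D$ satisfies this condition, and let $A$ be the
image of $K[[t]][x,y]$ in $\CO(D)$. By Cayley--Hamilton, $A$ is finite over
$K[[t]]$ and $x^n,y^n\in tA$. So $A$ is free of rank $n$, it defines an arc
on $H$ extending $D$, and it is the quotient of
\[ S=K[[t,x,y]]/(f-t)=K[[x,y]] \]
by a nonzero ideal $I$. As $S$ is factorial, we can write $I=gJ$ with $g$ the
greatest common divisor of the elements of $I$. No prime of height one
contains $J$, so $S/J$ has finite length and is killed by a power of $t$. But
$S/J\cong gS/I$ is a submodule of $A$, which has no $t$-torsion. Hence $J=S$,
and $A/tA=K[[x,y]]/(f,g)$ is a point of $P$.
\end{proof}

Now let $z\in P(k)$ lie in $U_e$. Choose a polynomial $g$ such that the ideal
of $z$ in $k[[x,y]]$ is $(f,g)$. Expanding $g$ in the basis $e$ defines
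regular functions $a_j$ on $U_e$, which vanish at $z$:
\begin{equation}\label{coord}
g=a_1e_1+\dots+a_ne_n\quad\text{in }\CT|_{U_e}.
\end{equation}

\begin{lemma}\label{etale}
The map $a=(a_1,\dots,a_n)\colon U_e\to\BA^n_R$ is \'etale at $z$.
\end{lemma}

\begin{proof}
Let $(B,\frm)$ be an Artin local $R$-algebra with residue field $k$. It
suffices to show that $a$ maps the $B$-points lifting $z$ bijectively onto
$\frm^{\oplus n}$, since $a$ then induces an isomorphism of completed local
rings.

A $B$-point lifting $z$ is an ideal $I\subset B[[x,y]]$ which contains $f-t$,
reduces to $(f,g)$, and has $B$-flat quotient. If $b\in\frm^{\oplus n}$ is
its image under $a$, then $I$ contains $g-\sum b_je_j$. Flatness gives
$I/\frm I=(f,g)$, so by Nakayama's lemma
\[ I=\Big(f-t,\ g-\sum b_je_j\Big). \]
Conversely, define $I$ by this formula for any $b\in\frm^{\oplus n}$. Its two
generators lift the regular sequence $f,g$, so $B[[x,y]]/I$ is flat over $B$
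\cite[Corollary to Theorem 22.5]{Ma}. It is then free with basis $e$, and
defines a $B$-point with image $b$.
\end{proof}

Let $U\subset H$ be the open set where $H$ is smooth over $R$ of relative
dimension $n$. By Lemma \ref{etale} it contains the closed points of $P$, and
hence all of $P$. By Lemma \ref{ufd}, $\Sym_n\CX_f^0$ is therefore the space
of arcs on $U$ with reduction in $P$. We define $|\omega_n^{gel}|$ as the
restriction of $|\omega_U|$ to this space.

\begin{theorem}\label{volume}
The form $|\omega_n^{gel}|$ vanishes nowhere, and
\[ \int_{\Sym_n\CX_f^0}|\omega_n^{gel}|=\BL^{-n}[\Hilb_n^1(f)_0]. \]
\end{theorem}

\begin{proof}
Apply \eqref{weil} with $Q=P$.
\end{proof}

\begin{remark}
This section did not use that $f$ is reduced. Theorem \ref{volume} thus holds
for every nonconstant $f$ vanishing at the origin.
\end{remark}

\section{The orbifold form and the discriminant}\label{orb}

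We first recall the two objects in Theorem \ref{indisc}. Let $\mathfrak d$ be
the ideal of $S_n$-invariant polynomials on $(\BA^2)^n$ which vanish on the
big diagonal, that is, whenever two of the $n$ points coincide. The
\emph{discriminant} $\Delta_f\subset\Sym_n\CX_f$ is cut out by $\mathfrak d$,
so for an arc $\gamma$
\[ \ord_{\Delta_f}(\gamma)=\min_{h\in\mathfrak d}\ \ord_t h(\gamma). \]
The Gelfand--Leray form $\omega_f=dx\wedge dy/df$ generates
$\Omega^1_{\CY/R}$, and the form
$\omega_n=p_1^*\omega_f\wedge\dots\wedge p_n^*\omega_f$ on $\CY^n$ is
alternating under $S_n$. Over $H'\setminus\Delta_f$ the map $\pi$ is an
$S_n$-torsor, and there $\omega_n^{\otimes2}$ descends to the \emph{orbifold
form} $\omega_{orb}$.

The polynomial $\Delta_e=\det(e_j(p_i))$ is also alternating. Hence
$\Delta_e^2\in\mathfrak d$, and $\Delta_e\omega_n$ descends to an $n$-form
$\theta_e$ on $H'\setminus\Delta_f$ satisfying
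\begin{equation}\label{square}
\theta_e^{\otimes2}=\Delta_e^2\,\omega_{orb}.
\end{equation}
The next lemma is the classical computation for a smooth curve.

\begin{lemma}\label{vand}
On $U_e\cap H'$, the form $\theta_e$ extends to a generator of
$\Omega^n_{H'/R}$, and every $h\in\mathfrak d$ is divisible by $\Delta_e^2$.
\end{lemma}

\begin{proof}
A geometric point of $U_e\cap H'$ is a divisor on a smooth fiber of $\CY$. A
general linear form $u\in kx+ky$ separates the points of this divisor and is
\'etale at each of them, so it embeds the divisor in $\BA^1$. Hence
$U_e\cap H'$ is covered by affine open sets $W$ on which, for some $u$, the
powers $1,u,\dots,u^{n-1}$ form a basis of $\CT$ and $du/\omega_f$ is a unit
of $\CT$.

On $\pi^{-1}(W)$ put $u_i=u(p_i)$ and $v=\prod_{i<j}(u_j-u_i)$. Let
$s_1,\dots,s_n\in\CO(W)$ be the elementary symmetric functions of the $u_i$.
Up to units of $\CO(W)$, we have $\Delta_e=v$ by change of basis, and
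$\omega_n=du_1\wedge\dots\wedge du_n$. So up to a unit, $\theta_e$ is the
regular form
\[ \sigma=ds_1\wedge\dots\wedge ds_n=\pm v\,du_1\wedge\dots\wedge du_n. \]

The $u_i$ are \'etale coordinates, so the scheme $\{v=0\}$ is reduced. Its
support is the big diagonal, because $u$ embeds every divisor parametrized by
$W$. Thus a function vanishing on the big diagonal is divisible by $v$. In
particular, every alternating function on $\pi^{-1}(W)$ lies in $v\,\CO(W)$.

An $n$-form on $W$ pulls back to an alternating function times
$du_1\wedge\dots\wedge du_n$, so it is a multiple of $\sigma$. This proves
the first claim. For $h\in\mathfrak d$, the function $h/v$ is regular and
alternating, so $h\in v^2\CO(W)$. This proves the second.
\end{proof}

\begin{theorem}\label{disc}
On the arcs with reduction in $P\cap U_e$ we have
\[ |\omega_n^{gel}|=|\theta_e|\qquad\text{and}\qquad
\ord_{\Delta_f}=\ord_t\Delta_e^2. \]
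Consequently
$|\omega_n^{gel}|=\BL^{-\ord_{\Delta_f}/2}|\omega_{orb}|^{1/2}$ on all arcs
of $\Sym_n\CX_f^0$ not contained in $\Delta_f$.
\end{theorem}

\begin{proof}
Let $z$ be a closed point of $P\cap U_e$, and take $g$ and $a$ as in
\eqref{coord}. Since $z$ is supported at the origin, $g(0)=0$ and one of the
monomials $e_j$ is $1$, say $e_1=1$. Choose an open neighborhood
$V\subset U_e$ of $z$ on which $a$ is \'etale, and whose subschemes avoid the
finitely many singular points of $C$ other than the origin.

A subscheme in $V\setminus H'$ must then contain the origin of the special
fiber. Evaluating \eqref{coord} there gives $a_1=0$, so
\[ V\setminus H'\subset\{t=a_1=0\}. \]
As $a$ is \'etale, $V$ is regular and this locus has codimension two.
Therefore regular functions, and generators of line bundles, extend from
$V\cap H'$ to $V$. By Lemma \ref{vand}, $\theta_e$ extends to a generator of
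$\Omega^n_{V/R}$, and $h/\Delta_e^2$ is regular on $V$ for all
$h\in\mathfrak d$. Since $\Delta_e^2$ itself lies in $\mathfrak d$, both
equalities hold on $V(K[[t]])$.

The sets $V$ cover $P\cap U_e$, because they cover its closed points. This
proves the first assertion, and the second follows from \eqref{square}.
\end{proof}

\subsection{Relation to the original Gelfand form}

In \cite[Section 3]{KOW} the Gelfand form is defined on the arcs of $U_e$,
for $e$ the monomials of a Young diagram, as the absolute value of
\[ \omega^{[n]}/(dF_1\wedge\dots\wedge dF_n). \]
Here $F_1,\dots,F_n$ are the coefficients of $f-t$ in the basis $e$, viewed
as functions on a chart of $\Hilb_n(\BA^2_R)$. On the locus of distinct
points, $\omega^{[n]}$ is given by $\bigwedge_i(dx_i\wedge dy_i)$. On that
locus $f(p_i)-t=\sum_je_j(p_i)F_j$, so along $F_1=\dots=F_n=0$ we have
\[ df(p_1)\wedge\dots\wedge df(p_n)=\Delta_e\,dF_1\wedge\dots\wedge dF_n. \]
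Hence the form of \cite{KOW} equals $\pm\theta_e$ on a dense open subset of
the generic fiber of $U_e$, and so on all of it. By Theorem \ref{disc}, the
two definitions of $|\omega_n^{gel}|$ agree.

\section{Examples}\label{ex}

\subsection{Smooth curve}

For $f=x$ the variety $P$ is the single point given by $g=y^n$. With
$e=(1,y,\dots,y^{n-1})$, the $a_j$ are, up to sign, the coefficients of a
monic polynomial of degree $n$, and $\Delta_e^2$ is its discriminant. The
domain of integration is $(tK[[t]])^n$, of volume $\BL^{-n}$.

\subsection{Cuspidal singularity}

Let $f=y^2-x^3$ and $n=2$. A curve germ has intersection number $2$ with the
cusp exactly when it is smooth and not tangent to $y=0$. So $P\cong\BA^1$
consists of the ideals $(f,x-cy)$, and $P\subset U_e$ for $e=(1,y)$.

For every arc, the ring $A$ in the proof of Lemma \ref{ufd} is $K[[y]]$, with
$t=y^2+O(y^3)$. The two points of the divisor therefore have
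$y_{1},y_2=\pm t^{1/2}+\dots$, and $\Delta_e^2=(y_1-y_2)^2$ has order $1$.
Theorems \ref{volume} and \ref{disc} give
\begin{equation}\label{cusp}
\int_{\Sym_2\CX_f^0}|\omega_2^{gel}|=\BL^{-1},\qquad
\int_{\Sym_2\CX_f^0}|\omega_{orb}|^{1/2}=\BL^{-1/2}.
\end{equation}

\begin{remark}\label{pleth}
Let $X^0_{f,n}$ be the variety of $n$-jets $\gamma$ at the origin with
$f(\gamma)\equiv t^n\bmod t^{n+1}$, and put
$Z_f(T)=\sum_{n\geq1}[X^0_{f,n}]\BL^{-2n}T^n$. For plane curves,
\cite[Theorem 1.4]{KOW}, in the version of March 2025, asserts that the
generating series of the orbifold integrals is the plethystic exponential
$\Exp(\BL^{-1/2}Z_f(\BL^{1/2}T))$.

For the cusp, $X^0_{f,1}$ is empty and $[X^0_{f,2}]=2\BL^3$, the only
condition being that the linear coefficient of $y$ is $\pm1$. The asserted
coefficient of $T^2$ is thus $2\BL^{-1/2}$, twice the value in \eqref{cusp}.
The reason is that two parametrizations exchanged by
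$t^{1/2}\mapsto-t^{1/2}$ give the same point of the symmetric square. This
suggests replacing $X^0_{f,n}$ by $X^0_{f,n}/\mu_n$ in that formula. We do
not prove such a statement here.
\end{remark}

\end{document}
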